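\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\con}{\operatorname{Con}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\w}[1]{\mathbf{#1}}
\newcommand{\dw}[1]{\dot{\mathbf{#1}}}
\newcommand{\hw}[1]{\hat{\mathbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sufcon}{Sufficient Condition}
\newtheorem{claim}{Claim}

\begin{document}

\title{Finite monoids that embed into\\ finitely based finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite semigroup is strongly non-finitely based if it lies in no variety generated by a finitely based finite semigroup. We describe the strongly non-finitely based monoids in a class that contains all finite $\mathcal J$-trivial monoids, $\mathcal R$-trivial monoids and block-groups. The description consists of a few explicit identities, and its non-finite basis half holds for every finite monoid. It shows that each Lee monoid $L_\ell^1$ embeds into a finitely based finite monoid. We also prove that a finite semigroup is non-finitely based whenever its variety contains the Brandt semigroup $B_2$ and a monoid that is not completely regular. This yields a 7-element semigroup that is strongly but not inherently non-finitely based, and no smaller semigroup has this property.
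\end{abstract}

\section{Introduction}

A semigroup is {\em finitely based} (FB) when all its identities follow from finitely many of them, and {\em non-finitely based} (NFB) when they do not. For general finite algebras this property is undecidable \cite{RM}. For finite semigroups it has been studied mainly through sufficient conditions \cite{MV}. A typical example comes from the Lee monoids
\[
L_\ell^1=\langle a,b,1\mid aa=a,\ bb=b,\ \underbrace{abab\cdots}_{\ell}=0\rangle ,\qquad \ell\ge 2.
\]
They are NFB for $\ell=3$ by Zhang \cite{WTZ} and for $\ell\ge5$ by O.~Sapir \cite{OS}. Mikhailova and Sapir settled the case $\ell=4$ as follows; here $\var S$ is the semigroup variety generated by $S$.

\begin{sufcon}\label{scMS}\cite{MS}
A monoid $M$ is NFB if $L_4^1\in\var M$ and, for all $n$, $M$ satisfies
$(x_1\cdots x_n)(x_n\cdots x_1)(x_1\cdots x_n)\approx(x_1\cdots x_n)(x_1^2\cdots x_n^2)$.
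\end{sufcon}

Like most conditions of its kind, this one bounds $\var M$ both from below and from above. We ask when the upper bound can be dropped. A finite semigroup $S$ is {\em strongly non-finitely based} (SNFB) if every finite semigroup $T$ with $S\in\var T$ is NFB. Since $\var(S\times T)=\var T$ for such $T$, this says that $S$ embeds into no FB finite semigroup.

A finite semigroup is {\em inherently non-finitely based} (INFB) if it lies in no locally finite FB variety. These semigroups are SNFB, and M.~Sapir described them completely \cite{Sa1,Sa2}. Volkov's question \cite{MV} whether there are any other SNFB semigroups was open for more than twenty years. Gusev, Sapir and Volkov answered it with a 42-element $\mathcal J$-trivial monoid and the next condition. A word is {\em sparse} if any two occurrences of the same variable are separated by a variable that occurs only once. It is an {\em isoterm} for $M$ if it is not a side of a nontrivial identity of $M$.

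\begin{sufcon}\label{scGSV}\cite[Remark 9]{GSV}
A finite monoid is SNFB if all sparse words are isoterms for it.
\end{sufcon}

Hu, Luo and Volkov \cite{HLV} applied this condition to a 10-element monoid. It says nothing about Lee monoids, because $xt_1xt_2\cdots t_\ell x$ is not an isoterm for $L_\ell^1$, and we shall see that it is not necessary.

Our main result is a condition that is both necessary and sufficient in a wide class of monoids. As usual, $x^\omega$ is the idempotent power of $x$, and $\DS$ is the class of finite semigroups whose regular $\mathcal D$-classes are subsemigroups. Let $[\w p,\w q]$ abbreviate the identity
\[
\w p\,s\,xy\,t\,\w q\approx \w p\,s\,yx\,t\,\w q .
\]
Consider the following four properties of a finite monoid.
\begin{itemize}
\item (A$_1$) It satisfies $x^\omega s\,x\,t\,x^\omega\approx x^\omega s\,x^{\omega+1}t\,x^\omega$.
\item (A$_2$) It satisfies $[(xy)^\omega,\ x^\omega hy^\omega]$.
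\item (A$_3$) It satisfies $[x^\omega hy^\omega,\ (xy)^\omega]$.
\item (A$_4$) It satisfies both $[x^\omega h_1y^\omega h_2x^\omega,\ x^\omega h_3y^\omega h_4x^\omega]$ and\\ $[x^\omega h_1y^\omega h_2x^\omega,\ y^\omega h_3x^\omega h_4y^\omega]$.
\end{itemize}
Call a monoid {\em one-sided} if it has no 2-element right zero subsemigroup or has no 2-element left zero subsemigroup. All $\mathcal J$-trivial, $\mathcal R$-trivial and $\mathcal L$-trivial monoids are one-sided. So are all block-groups, and in particular all monoids with commuting idempotents.

\begin{theorem}\label{main}
For a finite one-sided monoid $M$ the following are equivalent:

(i) $M$ embeds into an FB finite monoid;

(ii) $M$ is not SNFB;

(iii) $M\in\DS$ and $M$ has at least one of Properties (A$_1$)--(A$_4$).

\noindent For an arbitrary finite monoid $M$, (ii) implies (iii), and (i) holds whenever $M\in\DS$ has one of Properties (A$_2$)--(A$_4$).
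\end{theorem}

The only finite monoids that we leave undecided are those in $\DS$ that are not one-sided and have (A$_1$) but none of the other three properties. For semigroups without an identity element we do not obtain a description, but we find one more source of SNFB semigroups.

\begin{theorem}\label{semi}
If a finite semigroup $S$ is FB, then either $S\in\DS$ or the monoid $eSe$ is completely regular for every idempotent $e\in S$.
\end{theorem}

Section \ref{sec:app} contains applications. In Sections \ref{sec:id} and \ref{sec:words} we prove the non-finite basis half of Theorem \ref{main}. The reduction to $\DS$ and the use of words without repeated two-letter subwords are taken from \cite{GSV}. In Sections \ref{sec:comm} and \ref{sec:A1} we build the required FB finite monoids; the second construction uses heights of two-variable words, as in \cite{OS,MS}. Theorems \ref{main} and \ref{semi} are proved in Sections \ref{sec:thm} and \ref{sec:semi}.

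\section{Lee monoids $L_\ell^1$ are not SNFB, and other consequences}\label{sec:app}

\begin{cor}\label{lee}
For each $\ell\ge2$, the monoid $L_\ell^1$ embeds into an FB finite monoid.
\end{cor}

\begin{proof}
This monoid is $\mathcal J$-trivial, so it is one-sided and lies in $\DS$. Each of its elements $x$ is either idempotent or has $x^\omega=0$. Hence (A$_1$) holds.
\end{proof}

So the identities in Sufficient Condition \ref{scMS} cannot be omitted for finite $M$, even if $L_4^1$ is replaced by a larger Lee monoid. Since condition (iii) of Theorem \ref{main} is checked directly on the multiplication table, we also get the following.

\begin{cor}
Whether a finite one-sided monoid is SNFB is decidable in polynomial time.
\end{cor}

To see that Sufficient Condition \ref{scGSV} is not necessary, take the direct product of the syntactic monoids of the languages
\[
a^*\,s\,a\,t\,a^*,\qquad \{a,b\}^*\,s\,ab\,t\,a^*b^*a^*,\qquad a^*b^*a^*\,s\,ab\,t\,\{a,b\}^* .
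\]
The first factor violates (A$_1$), the second violates (A$_2$) and (A$_4$), and the third violates (A$_3$). So the product is SNFB. Yet in each factor adjacent variables $x,y$ may be interchanged if they alternate sufficiently often on both sides, and this gives a nontrivial identity between sparse words.

Let $B_2=\langle a,b\mid aba=a,\ bab=b,\ aa=bb=0\rangle$ be the 5-element Brandt semigroup.

\begin{cor}\label{seven}
The least order of a semigroup that is SNFB but not INFB is 7. An example is the 0-direct union of $B_2$ and the monoid $\{1,c,0\}$ with $c^2=0$.
\end{cor}

\begin{proof}
Let $S$ be this union. If $T$ is finite and $S\in\var T$, then $T\notin\DS$ by Fact \ref{ds} below, and some $eTe$ is not completely regular by Lemma \ref{local}. So $T$ is NFB by Theorem \ref{semi}. An INFB finite semigroup has an INFB submonoid of the form $eSe$ \cite{Sa2}. Here these submonoids are commutative, so $S$ is not INFB.

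The only NFB semigroups of order at most 6 are $B_2^1$, $A_2^1$, $L_3$ and $A_2^g$ \cite{LZ}. The first two are INFB \cite{Sa1}. The Lee semigroup $L_3$ is not SNFB by Corollary \ref{lee}. Finally, $A_2^g$ embeds into $A_2\times\mathbb Z_2$, and both factors embed into the semigroup of $2\times2$ matrices of rank at most 1 over the 3-element field, which is FB \cite{Ma}.
\end{proof}

\section{Identities of monoids that violate Properties (A$_1$)--(A$_4$)}\label{sec:id}

Words are taken over a countably infinite alphabet of variables. The set of variables of a word $\w u$ is $\con(\w u)$. For a set $Y$ of variables, $\w u(Y)$ is the result of deleting from $\w u$ all variables outside $Y$. A {\em subword} is always contiguous. We write $\w a\sqsubseteq\w u$ if $\w a$ is a {\em scattered subword} of $\w u$, that is, a subsequence. A variable is {\em linear} in $\w u$ if it occurs exactly once. The linear variables cut $\w u$ into possibly empty {\em blocks}.

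A monoid is FB as a monoid if and only if it is FB as a semigroup. To {\em apply} an identity $\w u\approx\w v$ is to replace a subword $\Theta(\w u)$ by $\Theta(\w v)$, where $\Theta$ is a substitution. In Sections \ref{sec:words} and \ref{sec:semi} substitutions send variables to nonempty words. Birkhoff's completeness theorem gives the following.

\begin{fact}\label{nfb}
Suppose that for each $n$ there is a set $\mathcal L$ of words that is closed under applying identities of $S$ in at most $n$ variables, while some identity of $S$ has exactly one side in $\mathcal L$. Then $S$ is NFB.
\end{fact}

For $a,b\in S$ we write $a\le b$ if $a\in S^1bS^1$.

\begin{fact}\label{ds}
(i) A finite semigroup $S$ lies outside $\DS$ if and only if $B_2\in\var S$. If $S$ is a monoid, this is equivalent to $B_2^1\in\var S$.

(ii) If $S\in\DS$, then every regular element of $S$ lies in a subgroup, and $\{a: e\le a\}$ is a subsemigroup for each idempotent $e$.

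(iii) The monoid $B_2^1$ is INFB. Hence every FB finite monoid lies in $\DS$.
\end{fact}

For (i) and (ii) see \cite[Section 8.1]{Al}; part (iii) is \cite[Corollary 6.1]{Sa1}.

\begin{lemma}\label{local}
Let $S$ be a finite semigroup and let $M$ be the direct product of all monoids $eSe$, where $e^2=e$. The monoids in $\var S$ form precisely the monoid variety generated by $M$. In particular, if $S$ is FB then so is $M$.
\end{lemma}

\begin{proof}
Clearly $M\in\var S$. Given an identity of $M$, insert $z^\omega$ between all letters and at both ends of each side, where $z$ is a new variable. The resulting identity holds in $S$. Putting $z=1$, we see that the original identity holds in every monoid of $\var S$.
\end{proof}

\begin{lemma}\label{long}
Let $M\in\DS$ be a monoid and $\w p=\w p_1\cdots\w p_{|M|}$.

(i) If $\con(\w a)\subseteq\con(\w p_i)$ for all $i$, then $\varphi(\w p)\le\varphi(\w a)$ for every evaluation $\varphi$ in $M$.

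(ii) If all $\w p_i$ involve the same variables, then $M\models\w p\approx\w p^{\omega+1}$.
\end{lemma}

\begin{proof}
We have $\varphi(\w p_1\cdots\w p_i)=\varphi(\w p_1\cdots\w p_j)$ for some $0\le i<j\le|M|$. Put $e=\varphi(\w p_{i+1}\cdots\w p_j)^\omega$. Then $\varphi(\w p)\le e$, and $e\le\varphi(\w a)$ by Fact \ref{ds}(ii). In (ii) we may take $\w a=\w p$, so $\varphi(\w p)$ is regular and lies in a subgroup.
\end{proof}

{\em Until the end of Section \ref{sec:words}, $M$ is a monoid in $\DS$ that has none of Properties (A$_1$)--(A$_4$).} Fix $N\ge|M|$ such that $x^N=x^\omega$ in $M$. Let $m$ be the least positive integer for which $M$ satisfies
\begin{equation}\label{pump}
x^\omega s\,x^m\,t\,x^\omega\approx x^\omega s\,x^{m+N}\,t\,x^\omega .
\end{equation}
Since (A$_1$) fails, $m\ge2$.

\begin{lemma}\label{blocks}
Let $M\models\w u\approx\w v$. Then $\con(\w u)=\con(\w v)$, and the two words have the same linear variables in the same order. If a variable occurs fewer than $m$ times in a block of $\w u$, then it occurs equally often in the corresponding block of $\w v$.
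\end{lemma}

\begin{proof}
Since (A$_1$) fails, $M$ is not completely regular, so it satisfies no identity $x^i\approx x^j$ with $i\le 1$ and $j\ne i$. Since (A$_2$) fails, $M$ is not commutative. This proves the first assertion.

Suppose that $x$ occurs $i$ times in one of two corresponding blocks and $i+d$ times in the other, where $d>0$. Multiplying by new variables if necessary, we may assume that these blocks lie between linear variables $s$ and $t$. Delete all variables except $x,s,t$ and multiply by suitable powers of $x$. We get
$x^\omega sx^itx^\omega\approx x^{\omega+\alpha}sx^{i+d}tx^{\omega+\beta}$ for some $\alpha,\beta\ge0$. Applying this identity $N$ times gives \eqref{pump} with $i$ in place of $m$, and therefore also with $i+1$. Hence $i\ge m$.
\end{proof}

Let $\dw p$ be the word obtained from $\w p$ by inserting a new linear variable between any two adjacent letters and at both ends. The two dotted words in an expression $\dw p\,\w a\,\dw q$ always receive different new variables. For $\w a,\w b,\w p,\w q\in\{x,y\}^*$ we say that {\em $\w a\equiv\w b$ in the context $(\w p,\w q)$} if $M\models\dw p\,\w a\,\dw q\approx\dw p\,\w b\,\dw q$. In that case $M\models\w p'\w a\w q'\approx\w p'\w b\w q'$ whenever $\w p\sqsubseteq\w p'$ and $\w q\sqsubseteq\w q'$. A context is {\em commuting} if $xy\equiv yx$ in it.

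Put $\w E=(xy)^N$. By Lemma \ref{long}, $\varphi(\dw E)\in M\varphi(\w q)M$ for every $\w q\in\{x,y\}^*$ and every evaluation $\varphi$. This gives the following property and its dual.

\begin{itemize}
\item ($*$) If $M\models\dw p\,\w a\,h\w qh'\approx\dw p\,\w b\,h\w qh'$ with $h,h'$ linear, then $\w a\equiv\w b$ in $(\w p,\w E)$.
\end{itemize}
In particular, either side of a context may be replaced by $\w E$ without destroying an equivalence. The same holds for $(yx)^N$.

\begin{lemma}\label{critical}
Suppose that $(\w E,\w E)$ is commuting, and let $K\ge1$. Then there are $\w p_0,\w q_0\in\{x,y\}^*$ such that

(i) $\w p_0$ begins, and $\w q_0$ ends, with one of the words $x^Ky^K$, $y^Kx^K$;

(ii) $(\w p_0,\w E)$ and $(\w E,\w q_0)$ are not commuting;

(iii) $(\w p_0x,\w E)$ and $(\w E,x\w q_0)$ are commuting.
\end{lemma}

\begin{proof}
Since (A$_3$) fails, $(x^Ky^K,\w E)$ is not commuting. Append the letters of $\w E$ to $x^Ky^K$ one at a time, and let $\w p_0$ be the last word for which the context is not commuting. If the next letter is $y$, interchange $x$ and $y$ in $\w p_0$. The word $\w q_0$ is found dually, using the failure of (A$_2$).
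\end{proof}

\section{Words to which short identities do not apply}\label{sec:words}

We regard the edges of a digraph as variables and its directed walks as words. The next lemma is a form of the construction of compatible Euler tours; cf.\ \cite{FJ}.

\begin{lemma}\label{walk}
For all $n,r\ge1$ there are an orientation $\Gamma$ of a finite simple graph of girth greater than $n$ and a closed walk $\w U=\w W_1\cdots\w W_r$ in $\Gamma$ such that each $\w W_i$ is a closed walk through all edges, and no two-letter word occurs twice in $\w U$ as a subword.
\end{lemma}

\begin{proof}
There is a connected $4r$-regular graph of girth greater than $n$ \cite{ES}. Orient it along an Euler tour. Suppose that fewer than $r$ directed Euler tours have been chosen. Call an ordered pair of edges {\em used} if they are cyclically consecutive in one of these tours.

Take any directed Euler tour and cut it at a vertex $v$ into $2r$ closed walks. Draw an arrow from one piece to another if the last edge of the former and the first edge of the latter form an unused pair. Each piece has at least $(2r-1)-(r-1)=r$ outgoing and at least $r$ incoming arrows. By Ghouila-Houri's theorem \cite{GH}, a digraph on $2r$ vertices with these degrees has a Hamilton cycle. Reordering the pieces along it removes all used pairs at $v$ and does not change the pairs at other vertices. Doing this at every vertex gives a tour without used pairs.

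Construct $r$ tours in this way and let them all start with the same edge.
\end{proof}

\begin{lemma}\label{nfb1}
If $(\w E,\w E)$ is not commuting, then $M$ is NFB.
\end{lemma}

\begin{proof}
By ($*$), no context is commuting. Take $\w U$ from Lemma \ref{walk} with $r=|M|$. Then $M\models\w U\approx\w U^{N+1}$ by Lemma \ref{long}. We verify that $\mathcal L=\{\w U\}$ is as in Fact \ref{nfb}.

Let $\w u\approx\w v$ be an identity of $M$ in at most $n$ variables and let $\Theta(\w u)$ be a subword of $\w U$. Every non-linear variable of $\w u$ is mapped to a single edge. There are at most $n$ such edges, so they form a forest, and each block of $\w u$ is mapped to a directed path in this forest. Hence no variable occurs twice in a block. Two variables cannot occur together in two blocks, since otherwise the unique path of the forest that joins their images would occur twice in $\w U$.

By Lemma \ref{blocks}, each block of $\w v$ is a permutation of the corresponding block of $\w u$. If it reverses the order of $x$ and $y$, then deleting all other non-linear variables produces a commuting context. Therefore $\w u=\w v$.
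\end{proof}

In the remaining case we use a chain of variables that holds two groups of occurrences of $x$ apart. Short identities cannot break the chain, but every evaluation in $M$ does.

\begin{lemma}\label{PQ}
Suppose that $(\w E,\w E)$ is commuting. For arbitrarily large $L$ there are words $\w P,\w Q$ in the variables $x,y_1,\dots,y_L$ and words $\w p_0,\w q_0$ as in Lemma \ref{critical} with the following properties.

(P1) If $|i-j|\ge2$, then $(y_iy_j)^N\sqsubseteq\w P$ and $(y_iy_j)^N\sqsubseteq\w Q$.

(P2) $(xy_i)^N\sqsubseteq\w P$ for $i>1$, and $(xy_i)^N\sqsubseteq\w Q$ for $i<L$.

(P3) $\w P(x,y_1)$ is $\w p_0$ with $y_1$ for $y$, and $\w Q(x,y_L)$ is $\w q_0$ with $y_L$ for $y$.

(P4) For $1\le i<L$, the context $(\w P(y_i,y_{i+1}),\w Q(y_i,y_{i+1}))$ is not commuting for the variables $y_i,y_{i+1}$.
\end{lemma}

\begin{proof}
Put $y_0=x$. For $1\le j\le L+1$ let $\w z_j$ be the product of all $y_i$ ($0\le i\le L$) with even $i<j$ or odd $i>j$. Let $\w z'_j$ be the product of all $y_i$ with odd $i<j$ or even $i>j$. Put
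\[
\w B=\w z_1^{N+1}\cdots\w z_{L+1}^{N+1}\,(\w z'_1)^{N+1}\cdots(\w z'_{L+1})^{N+1}.
\]
Distinct variables $y_i,y_j$ occur together in one of these $2L+2$ factors if and only if $|i-j|\ge2$. For even $i$, the factors that involve $y_i$ are consecutive. So $\w B(y_i,y_j)\in y_j^*y_i^*y_j^*$ if $i$ is even and $j=i\pm1$. Also $\w B(x,y_1)\in x^+y_1^+$, and by repeating one letter of $\w B$ we arrange that $\w B(x,y_1)=x^Ky_1^K$. Take $\w p_0,\w q_0$ for this $K$.

Obtain $\w P$ from $\w B$ or its reversal by appending a word in $x,y_1$ so that (P3) holds. Obtain $\w Q$ dually, after renaming $y_i$ as $y_{L+1-i}$ for $1\le i\le L$. Then (P1)--(P3) hold. Each of the two words in (P4) has the form $a^*b^*a^*$. The middle variable $b$ is the same in both words if $L$ is odd, and different if $L$ is even. So a commuting context in (P4) would imply the first identity of (A$_4$) for odd $L$, and the second for even $L$. One of these identities fails in $M$, and we choose the parity of $L$ accordingly.
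\end{proof}

\begin{lemma}\label{nfb2}
If $(\w E,\w E)$ is commuting, then $M$ is NFB.
\end{lemma}

\begin{proof}
Given $n$, use Lemma \ref{PQ} with $L>n+m+|M|$. Let $\mu$ be the least positive integer for which one of the following holds:

(a) $\mu=m$;

(b) $x^\mu y\equiv yx^\mu$ in $(\w p_0,\w E)$;

(c) $x^\mu y\equiv yx^\mu$ in $(\w E,\w q_0)$.

\noindent Then $2\le\mu\le m$. Let $\mathcal L$ consist of the words $\dw P\,\w c\,\dw Q$ in which $\w c$ is obtained from $y_1\cdots y_L$ by inserting exactly $\mu$ occurrences of $x$, and $\w c$ begins and ends with $x$. By Fact \ref{nfb} it suffices to prove two claims.

\begin{claim}
The set $\mathcal L$ is closed under applying identities of $M$ in at most $n$ variables.
\end{claim}

Let such an identity $\w u\approx\w v$ turn $\w W=\dw P\w c\dw Q=\w w_1\Theta(\w u)\w w_2$ into $\w W'$. By Lemma \ref{blocks} and (P4), $\w W'=\dw P\w c'\dw Q$, where deleting $x$ from $\w c'$ gives $y_1\cdots y_L$.

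The word $\w c$ has more than $n+1$ subwords $y_iy_{i+1}$, and each of them occurs only once in $\w W$. Cut $\w W$ into $\w w_1$, the images of the letters of $\w u$, and $\w w_2$. A cut inside $y_iy_{i+1}$ is followed by a piece that begins with $y_{i+1}$. Hence at most $n+1$ of these subwords are cut. So one of them lies in $\w w_1$, in $\w w_2$, or in the image of a variable that is linear in $\w u$. Insert a new variable $h$ into its middle, changing $\w w_1$, $\w w_2$ or $\Theta$ accordingly. By Lemma \ref{blocks}, we obtain an identity of $M$ of the form
\[
\dw P\,\w c_1h\,\w c_2\,\dw Q\approx\dw P\,\w c'_1h\,\w c'_2\,\dw Q,\qquad \w c=\w c_1\w c_2,\quad \w c'=\w c_1'\w c_2'.
\]
Each of $\w c_1,\w c_2$ has at least one, and therefore fewer than $\mu$, occurrences of $x$. By Lemma \ref{blocks} again, $\w c_1'$ and $\w c_2'$ are permutations of $\w c_1$ and $\w c_2$. In particular, $x$ occurs $\mu$ times in $\w c'$.

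Suppose that $\w c'$ begins with $y_1$. Delete $y_2,\dots,y_L$ from the last identity. By (P3) and ($*$), we get $x^iyx^{j-i}\equiv yx^j$ in $(\w p_0,\w E)$, where $1\le i\le j<\mu$. Since $(\w p_0x,\w E)$ is commuting, we also have $x^iyx^{j-i}\equiv x^jy$ in $(\w p_0,\w E)$. This contradicts the choice of $\mu$. So $\w c'$ begins with $x$, and dually it ends with $x$.

\begin{claim}
The word $\dw P\,x^{\mu-1}y_1\cdots y_L\,x\,\dw Q$ forms an identity of $M$ with a word outside $\mathcal L$.
\end{claim}

Fix an evaluation $\varphi$, and write $\w c\sim\w c'$ if $\varphi(\dw P\w c\dw Q)=\varphi(\dw P\w c'\dw Q)$. By (P1)--(P3), this relation allows us to interchange the following adjacent letters of $\w c$:
\begin{itemize}
\item $y_i$ and $y_j$, if $|i-j|\ge2$;
\item $x$ and $y_i$, if $1<i<L$;
\item $x$ and $y_1$, if $\w c$ has another $x$ to their left;
\item $x$ and $y_L$, if $\w c$ has another $x$ to their right.
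\end{itemize}
Choose $2\le i+1<j\le L$ with $\varphi(y_{i+1})=\varphi(y_j)$. Since $y_i$ may be interchanged with $y_j$, it may also be interchanged with $y_{i+1}$. Put $\w a=y_1\cdots y_i$ and $\w b=y_{i+1}\cdots y_L$. Then
\[
x^{\mu-1}\w a\w b\,x\sim x^{\mu-1}\w b\w a\,x\sim\w b\,x^{\mu-1}\w a\,x\sim\w b\,x^\mu\w a .
\]
In case (a), Lemma \ref{long} and \eqref{pump} give $\w bx^\mu\w a\sim\w bx^{\mu+N}\w a$, and reversing the steps above leads to $x^{\mu-1+N}y_1\cdots y_Lx$. In case (b) we have $\w bx^\mu\w a\sim\w b\w ax^\mu\sim y_1\cdots y_Lx^\mu$. In case (c) we reach $x^\mu y_1\cdots y_L$ dually. In each case the resulting word does not depend on $\varphi$, and it gives a word outside $\mathcal L$.
\end{proof}

\section{Finitely based monoids with Property (A$_2$) or (A$_4$)}\label{sec:comm}

In this section and the next one we work with varieties of monoids. In both, we attach to each occurrence of a variable $x$ in a word $\w u$ a {\em $y$-coordinate} for every variable $y$, including $y=x$. The {\em label} of the occurrence consists of $x$ and all these coordinates. Two requirements will be met:
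\begin{itemize}
\item the $y$-coordinate depends only on $\w u(x,y)$ and the position of the occurrence in it;
\item the occurrences of $x$ with a given $y$-coordinate form an interval in the sequence of all occurrences of $x$.
\end{itemize}

\begin{lemma}\label{helly}
Suppose that $\w u(Y)$ and $\w v(Y)$ have the same set of labels whenever $|Y|\le3$. Then so do $\w u$ and $\w v$. Moreover, for each of their labels $P$, with variable $x$, there is a set $Y_P\ni x$ of at most five variables such that every occurrence of $x$ in $\w u$ or $\w v$ that agrees with $P$ in the coordinates from $Y_P$ has label $P$.
\end{lemma}

\begin{proof}
Let $P$ occur in one of the words. In either word, let $I_y$ be the interval of occurrences of $x$ that have the same $y$-coordinate as $P$. Taking $Y=\{x,y,z\}$, we see that $I_y\cap I_z\ne\emptyset$. Pairwise intersecting intervals of a finite chain have a nonempty intersection, which equals the intersection of two of them. Thus $P$ occurs in both words, and two coordinates for each word suffice.
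\end{proof}

Let $M\in\DS$ be a monoid with Property (A$_2$) or (A$_4$). Choose $N$ with $x^N=x^\omega$ in $M$, and put $k=2|M|$, $K=2k$, $m=2K+1$. For $x\ne y$ we define when a word $\w p$ is {\em left good} or {\em right good} for $\{x,y\}$.
\begin{itemize}
\item In the case (A$_2$), it is left good if $(xy)^k\sqsubseteq\w p$ or $(yx)^k\sqsubseteq\w p$. It is right good if $x^k\sqsubseteq\w p$ and $y^k\sqsubseteq\w p$.
\item In the case (A$_4$), both terms mean that $x^ky^k\sqsubseteq\w p$ and $y^kx^k\sqsubseteq\w p$.
\end{itemize}
Let $\sim$ be the equivalence on words generated by the following moves.
\begin{itemize}
\item {\em Swap:} $\w p\,xy\,\w q\leftrightarrow\w p\,yx\,\w q$, if $\w p$ is left good and $\w q$ is right good for $\{x,y\}$.
\item {\em Pump:} $\w p\,x^m\w q\leftrightarrow\w p\,x^{m+N}\w q$, if $x^K\sqsubseteq\w p$ and $x^K\sqsubseteq\w q$.
\end{itemize}

\begin{lemma}\label{V}
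The relation $\sim$ is the equational theory of an FB variety $\mathcal V$ that contains $M$.
\end{lemma}

\begin{proof}
Each condition on $\w p$ or $\w q$ says that one of finitely many words is a scattered subword. So the moves are applications of a finite set of identities of the form $\dw p\,\w a\,\dw q\approx\dw p\,\w b\,\dw q$, each of which is itself a move. Let these identities define $\mathcal V$.

Conversely, the image of a move under a substitution $\Theta$ is a sequence of moves. For a swap, move the letters of $\Theta(x)$ past those of $\Theta(y)$ one at a time; $\Theta(\w p)$ and $\Theta(\w q)$ are good for every pair of distinct letters involved. For a pump, each of $\Theta(\w p),\Theta(\w q)$ has $K$ disjoint copies of $\Theta(x)$, so it is good for any two distinct variables of $\Theta(x)$. We can therefore sort $\Theta(x)^m$ into powers of variables, pump these powers, and rearrange the result into $\Theta(x)^{m+N}$.

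The monoid $M$ satisfies $x^m\approx x^{m+N}$. Put $j=|M|$. In the case (A$_2$), a right good word has $x^jy^j$ or $y^jx^j$ as a scattered subword. In the case (A$_4$), a good word has $x^jy^jx^j$ or $y^jx^jy^j$ as a scattered subword. (In both cases compare the $j$th $x$ with the $j$th $y$.) By Lemma \ref{long}, a word with $j$ occurrences of $x$ takes its value in $Mx^\omega M$, and a left good word in the case (A$_2$) takes its value in $M(xy)^\omega M=M(yx)^\omega M$. Hence swaps hold in $M$.
\end{proof}

It remains to show that $\mathcal V$ is generated by a finite monoid. The $y$-coordinate of the displayed occurrence in $\w p\,x\,\w q$ is the following pair $(\lambda_y,\rho_y)$. If $y\ne x$, then $\lambda_y=\infty$ when $\w p$ is left good for $\{x,y\}$; otherwise $\lambda_y$ is the set of scattered subwords of $\w p(x,y)$ of length at most $K$. The value $\lambda_x$ is the number of occurrences of $x$ in $\w p$, truncated at $K$. The values $\rho_y$ are defined dually from $\w q$.

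Along the occurrences of $x$, each $\lambda_y$ increases and each $\rho_y$ decreases, with sets ordered by inclusion and $\infty$ on top. So two different labels of $x$ come in the same order in all words. A swap preserves the label of every occurrence.

Call occurrences of $x$ and $y$ {\em independent} if $x\ne y$ and both the $y$-coordinate of the former and the $x$-coordinate of the latter are $(\infty,\infty)$. Equivalently, the prefix before the earlier one is left good and the suffix after the later one is right good. Independence depends only on labels, and adjacent occurrences can be swapped exactly when they are independent.

\begin{lemma}\label{sort}
If labels $P,Q$ of different variables occur in both orders, in one word or in two words, then they are independent. Two words in which each label occurs equally often are connected by swaps.
\end{lemma}

\begin{proof}
Let $x,y$ be the variables of $P,Q$. By monotonicity, $\lambda_y(P)=\lambda_x(Q)$. If this value is a set, then it is closed under appending $x$ and under appending $y$, up to length $K$. It then contains all words of length $K$ in $x,y$, so the prefix is good, a contradiction. The same argument applies to $\rho$.

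For the second assertion, match the $i$th occurrences of each label in the two words. Adjacent occurrences that stand in the wrong order are independent, and swapping them reduces the number of inversions.
\end{proof}

Write $o\prec o'$ if the occurrence $o$ precedes $o'$ and they are not independent. Let $<$ be the transitive closure of $\prec$. As usual for partial commutations, the words obtainable from $\w u$ by swaps are the linear extensions of $<$.

A {\em run} is an interval of $m$ occurrences of a variable $x$, all with $x$-coordinate $(K,K)$. Its {\em centre} is the label of its middle occurrence. A run is {\em tight} if swaps can turn it into a subword $x^m$. This happens if and only if no occurrence of another variable lies between its ends in the order $<$. By Lemma \ref{sort}, tightness depends only on the labels of the two ends and on the set of labels of the word, and it holds if the ends have equal labels. A label is {\em pumpable} in $\w u$ if it is the centre of a tight run.

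\begin{lemma}\label{wp1}
We have $\w u\sim\w v$ if and only if $\w u$ and $\w v$ have the same labels, and the numbers of occurrences of each label $P$ in $\w u$ and $\w v$ are congruent modulo $N$, and are equal unless $P$ is pumpable in both words.
\end{lemma}

\begin{proof}
All powers $x^i$ with $i\ge K$ have the same scattered subwords of length at most $K$. So a pump adds or removes $N$ occurrences of the centre $Q$ of a tight run and preserves all other labels. The label $Q$ is pumpable both before and after this move.

We check that the pumpability of a label $P\ne Q$ is not affected. Call a label of $x$ {\em stable} if appending $x$ to the prefix does not change its values $\lambda_y$, and prepending $x$ to the suffix does not change its values $\rho_y$. This is a property of the label alone. The centre of a tight run is stable, and two occurrences with stable labels in a subword $x^m$ have the same label. Hence a tight run with centre $P$ does not involve $Q$, and it survives the move.

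Thus the set of pumpable labels is invariant under $\sim$, which proves necessity. For sufficiency, pump each label in the word where it is less frequent until the numbers agree, and use Lemma \ref{sort}.
\end{proof}

The next lemma excludes the long chains used in Section \ref{sec:words}.

\begin{lemma}\label{short}
If a run of $x$ is not tight in $\w u$, then there is a set $Z$ of at most 14 variables such that the run is not tight in $\w u(Y)$ for any $Y\supseteq Z\cup\{x\}$.
\end{lemma}

\begin{proof}
Choose a chain $o_0\prec o_1\prec\dots\prec o_{l+1}$ with $l\ge1$ minimal, where $o_0,o_{l+1}$ belong to the run and $o_1,\dots,o_l$ are not occurrences of $x$. The relation $\prec$ survives deletion of other variables, so it suffices to show that $l\le14$.

{\bf Case (A$_2$).} Let $y$ be the variable of $o_l$. If the prefix before $o_l$ is not left good for $\{x,y\}$, then $o_0\prec o_l$. Otherwise the suffix after $o_{l+1}$ is not right good, so it has fewer than $k$ occurrences of $y$. Then the last occurrence $o$ of $y$ before $o_{l+1}$ satisfies $o_0\prec o\prec o_{l+1}$. Either way $l=1$.

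{\bf Case (A$_4$).} By minimality, non-consecutive members of $o_1,\dots,o_l$ are independent. For $1\le i<l$, call the step $(o_i,o_{i+1})$ {\em level} if its two variables coincide. Otherwise call it {\em left} if the prefix before $o_i$ is not good for them, and {\em right} if the suffix after $o_{i+1}$ is not. Two level steps cannot be consecutive.

Suppose that steps $i$ and $j\ge i+3$ are both left. Name their variables $a,b$ and $c,d$ so that $a^kb^k$ is not a scattered subword of the prefix before $o_i$, and $c^kd^k$ is not a scattered subword of the prefix before $o_j$. By independence, the latter prefix does have $a^kd^k$ and $c^k$ as scattered subwords. So the $k$th $a$ precedes the $k$th $c$. Let $o$ be the first occurrence of $b$ at or after $o_i$. Then $o$ is not later than $o_{i+1}$, and either $o_i=o$ or $o_i\prec o$. The prefix before $o$ does not have $a^kb^k$ as a scattered subword, hence it does not have $c^kb^k$. Therefore $o\prec o_j$ or $o\prec o_{j+1}$, and the chain can be shortened, a contradiction.

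So there are at most three left steps and, dually, at most three right steps. There are then at most seven level steps, and $l-1\le13$.
\end{proof}

\begin{lemma}\label{fg1}
The variety $\mathcal V$ is generated by a finite monoid.
\end{lemma}

\begin{proof}
Let $F$ be the free monoid of $\mathcal V$ of rank $R=5+28m$. Words in $R$ given variables have finitely many labels in total. If a label occurs $m+N$ times, these occurrences can be brought together and the word can be shortened. So $F$ is finite.

Let $F\models\w u\approx\w v$. Then $\w u(Y)\sim\w v(Y)$ whenever $|Y|\le R$. By Lemmas \ref{wp1} and \ref{helly}, $\w u$ and $\w v$ have the same labels. Fix a label $P$ and start with $Y=Y_P$. If $P$ is not pumpable in $\w u$, then it is the centre of fewer than $m$ runs, since otherwise $m$ occurrences labelled $P$ would form a tight run. For each of these runs add to $Y$ the variables given by Lemma \ref{short}. Do the same for $\w v$. Then $|Y|\le R$.

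The occurrences labelled $P$ become exactly the occurrences of one label $P'$ in $\w u(Y)$ and $\w v(Y)$. If $P$ is not pumpable in one of the words, then neither is $P'$ in its projection. Hence the condition of Lemma \ref{wp1} for $P'$ implies the same condition for $P$, and $\w u\sim\w v$.
\end{proof}

\section{Finitely based monoids with Property (A$_1$)}\label{sec:A1}

Let $M\in\DS$ be a monoid that has Property (A$_1$) and has no 2-element right zero subsemigroup. Thus each $\mathcal R$-class of $M$ has at most one idempotent. Put $k=|M|$ and choose $N$ with $x^N=x^\omega$ in $M$. Let $G$ be the direct product of the maximal subgroups of $M$, and let $[\w a]$ be the value of a word $\w a$ in the free group of the variety generated by $G$.

Every finite group is FB by the Oates--Powell theorem \cite{OP}. Replace inverses in a finite basis for $G$ by positive powers, add the law $x^N\approx1$, and multiply the laws written in disjoint variables. This gives a word $\w g_0$ in some variables $x_1,\dots,x_r$ such that $\w g_0\approx1$ defines the group variety generated by $G$.

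The displayed occurrence in $\w p\,x\,\w q$ is {\em $x$-deep} if $x^k\sqsubseteq\w p$ and $x^k\sqsubseteq\w q$. For $y\ne x$, it is {\em $y$-deep} if $(xy)^k\sqsubseteq\w p$ and $(yx)^k\sqsubseteq\w q$; it is then $x$-deep as well. A displayed subword $\w e$ is {\em deep} if each occurrence in it is $y$-deep for all $y\in\con(\w e)$. A move
\[
\w p\,\w e\,\w q\leftrightarrow\w p\,\w e\w g\,\w q
\]
is {\em admissible} if $\con(\w g)\subseteq\con(\w e)$, $[\w g]=1$, and $\w e$ and $\w e\w g$ are deep in the respective words. Let $\mathcal W$ be the variety defined by
\begin{itemize}
\item (W1) the admissible moves with $\w e=x$ and $\w g=x^N$;
\item (W2) the admissible moves with $\w e=xy$ and $\w g=x^N$;
\item (W3) the admissible move with $\w e=x_1\cdots x_r$, $\w g=\w g_0$ and $\w p=\w q=\w e^{k+1}$.
\end{itemize}
As in Lemma \ref{V}, these amount to finitely many identities. In this section $\sim$ denotes the equational theory of $\mathcal W$.

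\begin{lemma}\label{W}
The variety $\mathcal W$ contains $M$.
\end{lemma}

\begin{proof}
Evaluate one of the moves (W1)--(W3), and let $p,q,e,g$ be the values of $\w p,\w q,\w e,\w g$. Put $f=e^\omega$. By Lemma \ref{long}, $p,q\in MfM$. So (A$_1$) gives $peq=pefq$ and $pegq=pefgq$. It remains to show that $fg=f$.

Let $a$ be a product of values of variables of $\w e$. By Fact \ref{ds}(ii), $f\le fa$. Hence $fa$ is $\mathcal R$-related to $f$ and lies in a subgroup, whose identity element must be $f$. Thus $fa=faf$, and $a\mapsto fa$ is a homomorphism into this subgroup. Since $[\w g]=1$, we get $fg=f$.
\end{proof}

\begin{lemma}\label{subst}
Every nontrivial application of an admissible move is an admissible move.
\end{lemma}

\begin{proof}
It suffices to show that a substitution $\Theta$ takes a deep subword $\w e$ to a deep subword. Consider an occurrence of $c$ in the image of an occurrence of $x$ in $\w e$, and let $d\in\con(\Theta(y))$, where $y\in\con(\w e)$. If $d=c$ or $y\ne x$, this occurrence is clearly $d$-deep. Let $d\ne c$ and $y=x$. There are $k$ full copies of $\Theta(x)$ to the left. If $cd\sqsubseteq\Theta(x)$, they supply $(cd)^k$. Otherwise every $d$ precedes every $c$ in $\Theta(x)$, and together with the current copy they supply $(dc)^kd$. The right side is dual.
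\end{proof}

The {\em height} of a word in two variables is the number of its maximal subwords that are powers of a variable. We now use new labels. For $y\ne x$, the $y$-coordinate of the displayed occurrence in $\w p\,x\,\w q$ consists of the heights of $(\w px)(x,y)$ and $(x\w q)(x,y)$, truncated at $2k+1$. Its $x$-coordinate consists of the numbers of occurrences of $x$ in $\w p$ and $\w q$, truncated at $k$. An occurrence is $y$-deep exactly when both entries of its $y$-coordinate are maximal, so we may speak of $y$-deep labels. They have the following properties.

\begin{itemize}
\item (Q1) A label of $x$ that occurs twice in a word is $x$-deep. If distinct labels $P,Q$ with variables $x,y$ occur in both orders, in one word or in two words, then $x\ne y$, $P$ is $y$-deep and $Q$ is $x$-deep.
\item (Q2) An admissible move preserves the labels of the old occurrences, and each occurrence in $\w g$ gets the label of the occurrences of its variable in $\w e$.
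\end{itemize}
Property (Q1) holds because all entries are monotone, and the untruncated heights change strictly between an $x$ and a $y$. For (Q2), consider the entries for a pair $x,y$. If both variables lie in $\con(\w e)$, then every entry that could be affected is already maximal. If at most one does, the insertion only lengthens a power in the projection onto $\{x,y\}$.

Let $\hw u$ be the sequence of labels of $\w u$. Write $\w u=z_1\w a_1\cdots z_n\w a_n$, where the displayed letters $z_i$ are the first occurrences of the distinct labels $P_1,\dots,P_n$. The {\em skeleton} of $\w u$ is $(P_1,[\w a_1],\dots,P_n,[\w a_n])$. Note that $\w a_n$ is empty, because the last letter has a label of its own. By Lemma \ref{subst} and (Q2), $\sim$-related words have equal skeletons. The next three lemmas prove the converse.

\begin{lemma}\label{insert}
Consider a word $\w p\,x\,\w c\,\w q$ with $x\notin\con(\w c)$. Suppose that $x^k\sqsubseteq\w p$ and $x^k\sqsubseteq\w q$, that $(xy)^k\sqsubseteq\w p$ and $(yx)^k\sqsubseteq\w q$ for all $y\in\con(\w c)$, and that every occurrence in $\w c$ is $x$-deep. Then $\w px\w c\w q\sim\w px\w c\,x^N\w q$. The new occurrences get the label of the displayed $x$, and the old ones keep their labels.

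In particular, $N$ copies of a label may be inserted anywhere between two of its occurrences.
\end{lemma}

\begin{proof}
For empty $\w c$ use (W1). If $\w c=\w c'y$, then
\[
\w px\w c'\,y\w q\sim\w px\w c'x^N\,y\w q\sim\w px\w c'x^N\,yx^N\w q\sim\w px\w c'\,yx^N\w q .
\]
The middle step is (W2), and the other two hold by induction. The labels are given by (Q2). For the last assertion, display the last occurrence of the label before the place of insertion; the hypotheses then follow from (Q1).
\end{proof}

\begin{lemma}\label{adm}
Every admissible move holds in $\mathcal W$.
\end{lemma}

\begin{proof}
Put $X=\con(\w e)$, let $\w e'$ be $\w e$ with each letter raised to the power $N$, and put $\w q'=\w e'\w q$. We have $\w p\w e\w q\sim\w p\w e\w q'$ and $\w p\w e\w g\w q\sim\w p\w e\w g\w q'$. Indeed, insert the powers that make up $\w e'$ from right to left by Lemma \ref{insert}. When $\w e=\w e_1x\w e_2$ and we insert the power of this $x$, the scattered subwords required on the right occur already in $\w e_2\w q$. The other hypotheses hold because $\w e$ and $\w e\w g$ are deep.

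For every $\w h\in X^*$, the subword $\w e\w h$ is deep in $\w p\w e\w h\w q'$. Define a congruence on $X^*$ by identifying $\w c$ and $\w d$ if
\[
\w p\w e\,\w h\w c\w h'\,\w q'\sim\w p\w e\,\w h\w d\w h'\,\w q'\quad\text{for all }\w h,\w h'\in X^* .
\]
By Lemma \ref{insert}, it identifies $x^N$ with 1 for each $x\in X$. So the quotient is a group. This group satisfies (W3), and hence the law $\w g_0\approx1$. Since $[\w g]=1$, the congruence identifies $\w g$ with 1.
\end{proof}

\begin{lemma}\label{wp2}
If $\w u$ and $\w v$ have equal skeletons, then $\w u\sim\w v$.
\end{lemma}

\begin{proof}
We show that for each factorization $\hw v=\w b\w w$ there is $\w u'\sim\w u$ with $\hw u'=\w a\w w$, where $\w a$ and $\w b$ involve the same labels. This is clear for empty $\w w$, and for $\w w=\hw v$ it gives $\w u'=\w v$. For the induction step we may assume that
\[
\hw u=\w a\,\w w,\qquad\hw v=\w b\,P\,\w w,
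\]
where $\w a$ and $\w bP$ involve the same labels. Let $x$ be the variable of $P$. We let sequences of labels stand also for their underlying words.

{\bf Case 1:} $P$ occurs in $\w b$.

Every label $Q$ that follows the last $P$ in $\w a$ precedes $P$ in $\hw v$. By (Q1), its variable $y$ differs from $x$, $Q$ is $x$-deep and $P$ is $y$-deep. Also, $P$ is $x$-deep. The displayed occurrence of $P$ in $\hw v$ shows that $x^k\sqsubseteq\w w$ and $(yx)^k\sqsubseteq\w w$. So Lemma \ref{insert} turns $\hw u$ into $(\w aP^{N-1})P\w w$, as required.

{\bf Case 2:} $P$ does not occur in $\w b$.

The skeletons agree, so $\w a=\w a_1P\w a_2$, where $\w a_1$ and $\w b$ involve the same labels. Comparing the group entries that follow $P$ in the two skeletons, we get $[\w a_2]=1$. We may assume that $\w a_2$ is not empty. Obtain $\w c$ from $\w a_2$ by deleting $P$ and raising each remaining label to the power $N$. The labels of $\w c$ occur both in $\w a_1$ and in $\w a_2$, so Lemma \ref{insert} turns $\hw u$ into $\w a_1\w cP\w a_2\w w$.

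We claim that deleting $\w a_2$ from this word is an admissible move with $\w e=\w cP$. Any two distinct labels of $\w cP\w a_2$ occur in both orders, and if $P$ is the only label then it occurs twice. So this subword is deep by (Q1). In $\w a_1\w cP\w w$ the prefixes of the occurrences in $\w cP$ are unchanged, and only the suffixes need checking. The suffix after $P$ is the same as in $\hw v$. Hence $(yx)^k\sqsubseteq\w w$, and so $(xy)^k\sqsubseteq P\w w$, for each variable $y$ of $\w c$. For two variables of $\w c$, an occurrence in $\w c$ inherits the required scattered subword from the corresponding occurrence in $\w a_2$. This proves the claim.

By Lemma \ref{adm} and (Q2), we arrive at $(\w a_1\w c)P\w w$, as required.
\end{proof}

\begin{lemma}\label{fg2}
The variety $\mathcal W$ is generated by a finite monoid.
\end{lemma}

\begin{proof}
Let $F$ be the free monoid of $\mathcal W$ of rank $10+|G|$. There are finitely many skeletons over a finite alphabet, so $F$ is finite by Lemma \ref{wp2}.

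Let $F\models\w u\approx\w v$. By Lemma \ref{helly}, $\w u$ and $\w v$ have the same labels. Take two of them, $P$ and $Q$, and an evaluation $\varphi$ in $G$. Let $\Theta$ fix the variables of $Y=Y_P\cup Y_Q$ and send any other variable $z$ to a new variable $t_{\varphi(z)}$. Then $\Theta(\w u)\sim\Theta(\w v)$, so these words have equal skeletons.

Occurrences of variables from $Y$ keep their coordinates indexed by $Y$. So the first occurrence of $P$, in either word, becomes the first occurrence of its variable whose label agrees with $P$ on $Y_P$. This is the first occurrence of a label, and its place in the skeleton is determined by the skeleton. The same is true for $Q$. Hence the first occurrences of $P$ and $Q$ come in the same order in $\w u$ and $\w v$, and the subwords between them have the same value under $\varphi$. Since $P$, $Q$ and $\varphi$ are arbitrary, $\w u$ and $\w v$ have equal skeletons, and $\w u\sim\w v$.
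\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be any finite monoid. Clearly (i) implies (ii).

Suppose that (ii) holds. By Lemma \ref{local}, $M$ lies in the variety of an FB finite monoid $M'$. By Fact \ref{ds}, $M'\in\DS$. By Lemmas \ref{nfb1} and \ref{nfb2}, $M'$ has one of Properties (A$_1$)--(A$_4$). Both conclusions pass to the finite monoids in its variety, so (iii) holds.

Now let $M\in\DS$. If $M$ has (A$_2$) or (A$_4$), then by Lemmas \ref{V} and \ref{fg1} it lies in an FB variety generated by a finite monoid $F$. The case (A$_3$) is dual to (A$_2$). If $M$ is one-sided and has (A$_1$), the same follows from Lemmas \ref{W} and \ref{fg2} or their duals. In each case $M\times F$ is an FB finite monoid that contains $M$, so (i) holds.
\end{proof}

\section{A sufficient condition for semigroups}\label{sec:semi}

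In this section we prove Theorem \ref{semi}. Suppose to the contrary that $S$ is an FB finite semigroup, that $S\notin\DS$, and that the product $M$ of the monoids $eSe$ is not completely regular. By Lemma \ref{local} and Fact \ref{ds}, $M\in\DS$ and $B_2\in\var S$. Choose $N$ with $x^N=x^\omega$ in $S$. Let $m\ge2$ be the least integer such that $M\models x^m\approx x^{m+N}$. The identities $\w u\approx\w v$ of $S$ have two properties.
\begin{itemize}
\item (S1) A variable that occurs fewer than $m$ times on one side occurs equally often on the other.
\item (S2) If $\Theta(\w u)$ is a walk in a finite digraph, then $\Theta(\w v)$ is a walk with the same ends.
\end{itemize}
For (S1), delete the other variables in $M$. For (S2), evaluate each edge $i\to j$ as the matrix unit $E_{ij}$. The matrix units of any size, with zero, form a semigroup that divides a direct power of $B_2$.

Given a digraph $\Gamma$, let $\Gamma^\circ$ be $\Gamma$ with a new loop $z_i$ at each vertex $i$. For a walk $\w W$ in $\Gamma$, obtain $\w W^\circ$ by inserting $z_i^N$ at every visit to a vertex $i$, including both ends. An evaluation $\varphi$ in $S$ assigns the idempotent $e_i=\varphi(z_i^N)$ to the vertex $i$. The {\em value} of $\w W$ is $\varphi(\w W^\circ)$. It is the product of the values of its edges, and a closed walk at $i$ has its value in $e_iSe_i$.

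\begin{lemma}\label{lds}
If $g$ is an idempotent and $g\le a$ for the value $a$ of each edge of a nonempty walk, then the same holds for the value of the walk.
\end{lemma}

\begin{proof}
By induction it suffices to show that $g\le ab$ if $g\le a$, $g\le b$, $a=ae$ and $b=eb$ for an idempotent $e$. Write $g=\alpha a\beta=\gamma b\delta$. The elements $A=e\beta g\alpha a$ and $B=b\delta g\gamma e$ are idempotents of $eSe$ that are $\mathcal J$-related to $g$ in $S$. So they are $\mathcal J$-related to each other in $eSe\in\DS$, and $g\le AB\le ab$.
\end{proof}

\begin{lemma}\label{sem1}
The monoid $M$ is commutative.
\end{lemma}

\begin{proof}
Otherwise, by (S1), the two sides of any identity of $S$ have the same non-linear variables, and the same linear variables in the same order. Given $n$, take $\Gamma$ and $\w U$ from Lemma \ref{walk} with $r=|S|+1$. Arguing as in Lemma \ref{long} and using Lemma \ref{lds}, we see that the value of $\w U$ is always regular. It lies in some $eSe$, and therefore in a subgroup. So $S\models\w U^\circ\approx(\w U^\circ)^{N+1}$.

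Let $\mathcal L$ be the set of walks in $\Gamma^\circ$ that become $\w U$ when the loops are deleted. Apply an identity $\w u\approx\w v$ of $S$ in at most $n$ variables to such a walk. The image of a non-linear variable has at most one edge of $\Gamma$, so these edges form a forest. By (S2), the images of corresponding blocks of $\w u$ and $\w v$ are walks with the same ends. After deleting loops they become directed walks in the forest, and so they coincide. Thus $\mathcal L$ is closed, and $S$ is NFB by Fact \ref{nfb}, a contradiction.
\end{proof}

The commutative case rests on counting passages around a long cycle. A related phenomenon, for categories over commutative monoids, was found by Almeida and Azevedo \cite{AA}.

\begin{proof}[Proof of Theorem \ref{semi}]
Given $n$, put $r=n+2$ and $L=2|S|r$. Start with the cycle $\w C=x_0x_1\cdots x_{L-1}$ on the vertices $0,\dots,L-1$, where $x_i$ leads from $i$ to $i+1$ modulo $L$. Divide the vertices into {\em classes} by their residues modulo $r$. For each vertex $i\ge r$, with residue $j<r$, add four new edges forming a closed walk $j\to i\to j\to i\to j$. Call this walk a {\em petal}, and let $\Gamma$ be the resulting digraph. It stays connected after removing fewer than $2|S|$ edges of $\w C$.

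Obtain $\tilde{\w C}$ from $\w C$ by inserting all petals based at $j$ just before $x_j$, and put $\w W=\w C^{m-1}\tilde{\w C}$. Let $\mathcal L$ be the set of closed walks at 0 in $\Gamma^\circ$ that use each $x_i$ exactly $m$ times and each petal edge exactly once. By Fact \ref{nfb}, the next two claims give a contradiction.

\begin{claim}
The set $\mathcal L$ is closed under applying identities of $S$ in at most $n$ variables.
\end{claim}

Apply $\w u\approx\w v$ to $\w V\in\mathcal L$ by means of $\Theta$. By (S2), the result is a closed walk at 0. Call a variable {\em unbalanced} if its numbers of occurrences in $\w u$ and $\w v$ differ. By (S1) it occurs at least $m\ge2$ times in $\w u$, so its image has no petal edge. Hence each petal edge is still used once. A closed walk enters and leaves each vertex equally often, so the numbers of occurrences of all $x_i$ change by the same amount.

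Suppose that this amount is not zero. Then each $x_i$ lies in $\Theta(y)$ for an unbalanced $y$, and all $m$ occurrences of $x_i$ in $\w V$ come from $y$. Ignore the loops. Unless $x_i$ is the last edge of $\Theta(y)$, each of its occurrences in $\w V$ is followed by $x_{i+1}$. So there are at most $n$ exceptional edges $x_i$. Choose a class that does not contain 0 and is not entered by an exceptional edge. The first petal edge of this class in $\w V$ must follow an edge $x_i$ that enters the class, which is impossible.

\begin{claim}
$S\models\w W^\circ\approx(\w W\w C^N)^\circ$.
\end{claim}

Fix an evaluation and identify the vertices of $\Gamma$ that receive the same idempotent. At most $|S|$ vertices remain. Walks in the new digraph still have values, and we write $\equiv$ for equality of values. By Lemma \ref{sem1}, closed walks at the same vertex commute. So a closed subwalk can be moved to any other visit to its base vertex. Moreover, if $\w A_1,\w A_2$ are walks from $e$ to $f$ and $\w H,\w B_1,\w B_2$ are walks from $f$ to $e$, possibly empty, then
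\begin{equation}\label{move}
\w H\,\w A_1\w B_1\w A_2\w B_2\equiv\w B_1\w A_2\,\w H\,\w A_1\w B_2\equiv\w B_1\w A_1\w B_2\w A_2\,\w H .
\end{equation}
Thus a product of two closed walks that both pass through $f$ can be moved, with its edges rearranged, to any earlier visit to $f$.

Fix $i$. Erasing cycles before and after $x_i$, write $\w C=\w C_0d_1\w C_1\cdots d_h\w C_h$. Here the $\w C_l$ are possibly empty closed walks, $x_i$ is one of the edges $d_l$, and $h<2|S|$. Put $\w D=d_1\cdots d_h$. Collecting the copies of each $\w C_l$, we get
\[
\w W\equiv\w D^{m-1}\,\w Z_0d_1\w Z_1\cdots d_h\w Z_h,\qquad\w Z_l=\w C_l^{m-1}\tilde{\w C}_l ,
\]
where $\tilde{\w C}_l$ is $\w C_l$ with some petals inserted.

We now build a closed prefix $\w R$ at the initial vertex, starting from the empty walk. If a petal not yet in $\w R$ shares a vertex with $\w R$, move it into $\w R$ by \eqref{move}. If $\w Z_l$ is not yet in $\w R$ and $\w C_l$ shares a vertex with $\w R$, move $\w Z_l$ with its remaining petals into $\w R$. This is possible by \eqref{move} because $m\ge2$. When neither step applies, every edge other than $d_1,\dots,d_h$ with one end on $\w R$ has both ends on $\w R$. By connectedness, $\w R$ then visits all vertices, so all $\w Z_l$ have been moved. Therefore
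\[
\w W\equiv\w R\w D^m\equiv\w R\w D^{m+N}\equiv\w W\w D^N .
\]

Let $w$ and $c$ be the values of $\w W$ and $\w C$. Let $g$ be the product, over all $i$, of the values of the walks $\w D^N$. Then $g$ is an idempotent of the commutative monoid $e_0Se_0$, and $wg=w$. By Lemma \ref{lds}, $g\le c$. So $c$ divides $g$ in this monoid, and $gc^N=g$. Hence $wc^N=wgc^N=w$, which proves the claim and the theorem.
\end{proof}

\end{document}
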